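\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{A short proof of the nonexistence of asymptotic GIT compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Xu proved that an asymptotically Chow semistable limit of canonically
polarized pairs must be the KSBA-stable limit, and deduced that such limits need
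not exist. We derive both statements from one elementary inequality for Chow
forms. The examples now include surfaces in $\PP^3$ of every degree at least five.
\end{abstract}

\tableofcontents

\section{Introduction}

The ground field is $\CC$. For each large $r$, geometric invariant theory
compactifies the moduli space of $r$-canonically embedded manifolds by adding Chow
semistable cycles. For curves the result is eventually independent of $r$
\cite{Mum}. Koll\'ar asked whether this persists in higher dimension, and Wang and
Xu \cite{WX} showed that it does not. The purpose of this note is to give a short
and complete proof of their results.

\begin{defn}
A polarized pair $(X,D;L)$ is \emph{asymptotically log Chow semistable} if
$(X,D;L^{\otimes k})$ is log Chow semistable (Subsection \ref{ss-chow}) for all
large $k$, and \emph{weakly} so if this holds for infinitely many $k$.
\end{defn}

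Fix a point $b_0$ of a smooth curve $B$ and put $B^\circ=B\setminus\{b_0\}$. A
\emph{limit} of a polarized family over $B^\circ$ is the special fiber of any
polarized family extending it, possibly after a finite base change.

\begin{thm}\label{t-ex}
There are families $(\cX,\cD;\cL)$ over a punctured smooth curve of
\begin{enumerate}
\item[(1)] smooth weighted pointed curves, with $\cD=\sum a_is_i$ and
$\cL=K_{\cX}+\cD$, for every genus $g\ge2$ and all rational weights $a_i\in[0,1]$
with $\sum a_i>1$;
\item[(2)] smooth surfaces of degree $m$ in $\PP^3$, with $\cL=\cO(1)$, for every
$m\ge5$;
\item[(3)] smooth surfaces with $(K^2,p_g)=(2,0)$, with $\cL=K_{\cX}$,
\end{enumerate}
such that, for all sufficiently divisible $r$, no limit of
$(\cX,\cD;\cL^{\otimes r})$ is weakly asymptotically log Chow semistable. This
applies in particular to the Chow semistable limits.
\end{thm}

The families are constructed in Section \ref{s-ex}. The general result behind them
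is the main theorem of \cite{WX}.

\begin{thm}\label{t-main}
Let $(\cX,\cD)\to B$ be a KSBA-stable family, and let $r>0$ be such that
$\cM=r(K_{\cX}+\cD)$ is Cartier. Let $(\cX',\cD';\cL)$ be a polarized family over
$B$ which is isomorphic to $(\cX,\cD;\cM)$ over $B^\circ$, and whose fiber over
$b_0$ is weakly asymptotically log Chow semistable. Then the isomorphism extends to
$(\cX',\cD')\cong(\cX,\cD)$, and it identifies $\cL$ with $\cM$ up to an integral
multiple of the fiber over $b_0$.
\end{thm}

The multiple of the fiber cannot be avoided, since it does not affect the
hypotheses. In \cite{WX} the fibers over $B^\circ$ are also assumed to be
semistable; we do not need this. Theorem \ref{t-main} is applied in the following
form.

\begin{thm}\label{t-crit}
Let $(\cX,\cD;\cM)$ be as above. If its fiber over $b_0$ fails to be (weakly)
asymptotically log Chow semistable, then so does every limit of its restriction to
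$B^\circ$.
\end{thm}

Part (2) of Theorem \ref{t-ex} is stated in \cite{WX} for $m>30$. Two other
constants differ from those in the arXiv version of \cite{WX}, because the printed
values are slips. The boundary is linearized there with weight $\frac{n+1}{2n}$,
while the proof given there requires $\frac{n+1}{2}$; the two agree for curves and
play no role when $D=0$. Also, the bound in (1) is printed as
$\sum a_i>\frac{g-1}{2g-4}$, while $\sum a_i>1$ is sharp. Subsection \ref{ss-const}
shows that both changes are forced.

We now describe the proof. Wang and Xu attach to a family over a projective curve a
sequence of GIT heights, following \cite{CH,Wa}, and express them by Deligne
pairings. They show that a semistable filling minimizes these heights, is normal,
and minimizes their limit, the Donaldson--Futaki invariant. They then show that the
KSBA-stable filling is the only normal minimizer. Later work has extended this
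minimization to other classes of families \cite{Hat,IZ}.

We attach no invariant to either family. We compare the two lattices that the
families define in the space of sections on the generic fiber. An invariant
polynomial and the product formula for resultants bound the index of one lattice in
the other (Proposition \ref{p-git}). We then add a rational multiple of the fiber to
$\cL$, so that the two polarizations $L$ and $M$ have the same top self-intersection
on the graph $Y$. With this normalization the slope terms disappear, and
Riemann--Roch turns the bound into
\[
(K_Y+D_Y)\cdot L^n\le (K_Y+D_Y)\cdot M^n .
\]
This forces the last of the numbers $(M-L)\cdot L^j\cdot M^{n-j}$, $0\le j\le n$, to
be nonpositive. But they increase with $j$ and their sum is zero, so all of them
vanish and $L=M$. The same proposition then disposes of nonnormal fillings and
proves the instability of all the examples. Thus heights, Chow sections, Deligne
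pairings, the CM degree, and the existence and uniqueness of stable limits are not
used.

The individual ingredients have earlier sources. Proposition \ref{p-git} extends
Mumford's computation of Chow weights \cite[Theorem 2.9]{Mum} to nonconstant
families. It is the local counterpart of the height inequality of \cite{WX}, and the
use of an invariant polynomial goes back to \cite{CH}. Related local formulations
appear in \cite{Don,Fr}. The signs in Section \ref{s-ksba} come from discrepancies
and the Hodge index theorem, as in \cite{Od,LX,WX}, and the monotonicity of mixed
intersection numbers is familiar from \cite{BHJ}.

\medskip
\noindent{\bf Notations and Conventions.}
We follow \cite{KM} for singularities of pairs, and write line bundles additively
when convenient. A \emph{polarized family} $(\cX,\cD;\cL)$ consists of a flat
projective morphism $\cX\to B$ with connected fibers of pure dimension $n\ge1$, a
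relatively ample line bundle $\cL$, and an effective $\QQ$-divisor $\cD$ whose
components dominate $B$. The fibers may be nonreduced, and those of $\cD$ are
regarded as cycles. A subscript $0$ denotes the fiber over $b_0$. We put
$R=\cO_{B,b_0}$, with fraction field $\KK$, valuation $v$ and uniformizer $t$. A
subscript $R$ denotes base change to $\Spec R$.

\section{A GIT inequality}\label{s-git}

We first recall Chow forms, and then compute how their valuation changes with the
lattice of linear forms.

\subsection{Log Chow semistability}\label{ss-chow}

Let $V$ be the space of linear forms on a projective space over a field of
characteristic zero. The \emph{Chow form} $\Phi_Z$ of an effective $e$-cycle $Z$ is a
polynomial on $V^{e+1}$, defined up to a scalar. It has degree $\deg Z$ in each
argument, is multiplicative in $Z$, and vanishes exactly when its arguments have a
common zero on $Z$. We use two classical properties (\cite[Chapter 3]{GKZ},
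\cite[Section 5.4]{MFK}).
\begin{itemize}
\item \emph{Product formula.} Fix $e$ of the arguments, and suppose that they cut out
a zero-cycle $\sum P_i$ on $Z$ over the algebraic closure. As a function of the
remaining argument $\sigma$, the form $\Phi_Z$ is a nonzero multiple of
$\prod\sigma(P_i)$.
\item \emph{Specialization.} Let $Z$ be defined over $\KK$, and scale $\Phi_Z$ so that
its coefficients lie in $R$ but not all in $tR$. Then $\Phi_Z$ modulo $t$ is the Chow
form of the special fiber of the closure of $Z$.
\end{itemize}

Let $X$ be a projective scheme of pure dimension $n$, let $D$ be an effective rational
$(n-1)$-cycle on $X$, and let $H$ be very ample. Put $V=H^0(X,H)$ and choose an
integer $c>0$ with $cD$ integral. The polynomial
\begin{equation}\label{e-phi}
\Phi=\Phi_X^{2c}\,\Phi_{cD}^{\,n+1}\qquad\text{has degree}\qquad
\delta=c(n+1)(2\deg X+n\deg D).
\end{equation}
We call $(X,D;H)$ \emph{log Chow semistable} if $P(\Phi)\ne0$ for some homogeneous
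$\mathrm{SL}(V)$-invariant polynomial $P$ of positive degree. Hilbert--Mumford weights
add when polynomials are multiplied. So, for $D=\sum a_iD_i$, this is the
semistability of the tuple of Chow points of $X$ and the $D_i$, linearized with
weights $1$ and $\frac{n+1}{2}a_i$ (cf.\ \cite[Remark 3.3]{Na}).

\subsection{Change of lattice}

Let $(\cX,\cD;H)$ be a polarized family with $H$ relatively very ample and
$H^1(\cX_0,H)=0$. Let $Y\to\cX$ be a projective morphism which is an isomorphism over
$B^\circ$, with $Y$ flat over $B$. Write $D_Y$ for the strict transform of $\cD$, and
$H$ also for its pullback. Let $G$ be a Cartier divisor supported on $Y_0$ such that
$H'=H+G$ is globally generated on $Y_R$. Then
\[
\Lambda=H^0(\cX_R,H)\qquad\text{and}\qquad\Gamma=H^0(Y_R,H')
\]
are $R$-lattices in the same $\KK$-vector space $V$, of dimension $N=h^0(\cX_0,H)$,
and $\Lambda/t\Lambda=H^0(\cX_0,H)$. Choose $g\in\mathrm{GL}(V)$ with
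$g\Lambda=\Gamma$ and put $[\Gamma:\Lambda]=-v(\det g)$. When
$\Lambda\subset\Gamma$, this is the length of $\Gamma/\Lambda$.

For a polynomial $\Psi$ on a power of $V$, let $v_\Lambda(\Psi)$ be the least
valuation of its coefficients in a basis of $\Lambda$, and define $v_\Gamma(\Psi)$
likewise. It is the valuation of the value of $\Psi$ at general $\CC$-linear
combinations of the basis. In particular it is additive on products.

Let $Z$ be the closure in $Y$ of an effective $e$-cycle on the generic fiber, and let
$\Phi_Z$ be the Chow form of that cycle. Since $G$ has complete support, we can define
\[
(H'^{\,e+1}-H^{e+1})\cdot Z:=\sum_{j=0}^e G\cdot H'^{\,j}\cdot H^{e-j}\cdot Z .
\]
We omit $Z$ from the notation when $Z=Y$.

\begin{lem}\label{l-res}
$v_\Lambda(\Phi_Z)-v_\Gamma(\Phi_Z)=(H'^{\,e+1}-H^{e+1})\cdot Z$.
\end{lem}

\begin{proof}
Work over $R$. Take general elements $\sigma_0,\dots,\sigma_e\in\Lambda$ and
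$\tau_0,\dots,\tau_e\in\Gamma$, with zero divisors $S_i\in|H|$ and $T_i\in|H'|$. Both
systems are base point free, so any $i$ of these divisors meet $Z_0$ in dimension at
most $e-i$. Put
\[
\phi_j=\Phi_Z(\tau_0,\dots,\tau_{j-1},\sigma_j,\dots,\sigma_e).
\]
Then $v(\phi_0)=v_\Lambda(\Phi_Z)$ and $v(\phi_{e+1})=v_\Gamma(\Phi_Z)$.

The components of the one-cycle $C_j=Z\cdot T_0\cdots T_{j-1}\cdot S_{j+1}\cdots S_e$
are finite and flat over $R$, and they miss $S_j$ and $T_j$. By the product formula,
$\phi_j/\phi_{j+1}$ is the norm of the function $\sigma_j/\tau_j$ from $C_j$ to
$\Spec R$. Its valuation is therefore the degree on $C_j$ of the divisor of this
function \cite[Proposition 1.4]{Fu}. That divisor is $S_j-T_j+G$, so
\[
v(\phi_j)-v(\phi_{j+1})=G\cdot C_j=G\cdot H'^{\,j}\cdot H^{e-j}\cdot Z .
\]
Now sum over $j$.
\end{proof}

\begin{prop}\label{p-git}
If $(\cX_0,\cD_0;H)$ is log Chow semistable, then
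\begin{equation}\label{e-git}
\frac{[\Gamma:\Lambda]}{N}\le
\frac{\frac{2}{n+1}(H'^{\,n+1}-H^{n+1})+(H'^{\,n}-H^n)\cdot D_Y}
{2\deg_H\cX_0+n\deg_H\cD_0}.
\end{equation}
\end{prop}

\begin{proof}
Fix a basis of $\Lambda$. Let $\Phi$ be the polynomial \eqref{e-phi} of the generic
fiber, scaled so that $v_\Lambda(\Phi)=0$. By specialization and semistability,
$P(\Phi)$ is a unit of $R$ for some invariant $P$ of degree $l>0$. We have
$P(\Phi\circ g)=(\det g)^{l\delta/N}P(\Phi)$, and therefore
\[
l\,v_\Gamma(\Phi)=l\,v_\Lambda(\Phi\circ g)\le v\bigl(P(\Phi\circ g)\bigr)
=-\frac{l\delta}{N}[\Gamma:\Lambda].
\]
Thus $[\Gamma:\Lambda]/N\le(v_\Lambda(\Phi)-v_\Gamma(\Phi))/\delta$. Apply Lemma
\ref{l-res} to $Y$ and to $cD_Y$.
\end{proof}

\section{KSBA-stable families}\label{s-ksba}

In this section we apply Proposition \ref{p-git} with $\Gamma$ the lattice of log
pluricanonical forms. The definition below is the one used in \cite{WX}.

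\begin{defn}
A flat projective family $(\cX,\cD)\to B$ is \emph{KSBA-stable} if $\cX$ is normal,
$K_{\cX}+\cD$ is $\QQ$-Cartier and relatively ample, and $(\cX,\cD+\cX_b)$ is log
canonical for every $b\in B$.
\end{defn}

We need two textbook facts. The first is Riemann--Roch. For a line bundle $H$ on a
complete normal variety $W$ of dimension $e$,
\begin{equation}\label{e-rr}
\chi(W,kH)=\frac{H^e}{e!}k^e-\frac{K_W\cdot H^{e-1}}{2(e-1)!}k^{e-1}+O(k^{e-2}).
\end{equation}
This follows from the smooth case, because for a resolution $f$ the sheaves
$R^if_*\cO$ with $i>0$ are supported in codimension at least two.

The second is Zariski's lemma. Let $Y$ be a normal variety of dimension $n+1$,
projective over $B$ with connected fibers, and let $E$ be a $\QQ$-Cartier divisor
supported on $Y_0$. Then $E^2\cdot H_1\cdots H_{n-1}\le0$ for relatively nef $H_i$. If
the $H_i$ are relatively ample, equality forces $E\in\QQ\,Y_0$. Indeed, by continuity
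and scaling we may take the $H_i$ very ample near $Y_0$. General members then cut out a
normal surface which meets every component of $Y_0$ at general points, and
\cite[Lemma III.8.2]{BHPV} applies to its resolution.

\begin{proof}[Proof of Theorem \ref{t-main}]
To have Euler characteristics available, we first add fibers over the missing points
of the completion $\bar B$. Write $\cM$ as a difference of very ample bundles, and take
the normalized closure of $\cX$ in the corresponding product
$\PP^{a}\times\PP^{b}\times\bar B$. The line bundle $\cM$ extends to it. Glue the same
new fibers to $\cX'$, and keep the old notation. No condition is imposed on the new
fibers, and relative ampleness always refers to $B$.

Let $Y$ be the normalized graph of the given birational map, with projections
$p:Y\to\cX$ and $q:Y\to\cX'$. Put $F=Y_0$ and $M=p^*\cM$, and let $d=M^n\cdot F>0$. We
have $M=q^*\cL+G$ for a Cartier divisor $G$ supported on $F$. Define $\theta\in\QQ$ and
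the $\QQ$-divisors $L$ and $E$ by
\[
(n+1)d\,\theta=M^{n+1}-(q^*\cL)^{n+1},\qquad L=q^*\cL+\theta F,\qquad
E=M-L=G-\theta F .
\]
This choice gives
\begin{equation}\label{e-vol}
L^{n+1}=M^{n+1},\qquad (q^*\cL)^n\equiv L^n-n\theta\,L^{n-1}\cdot F .
\end{equation}

\emph{Step 1: we show that}
\begin{equation}\label{e-key}
(K_Y+D_Y)\cdot(L^n-M^n)\le0 .
\end{equation}
Let $\Lambda_k=H^0(\cX'_R,k\cL)$ and $\Gamma_k=H^0(\cX_R,k\cM)=H^0(Y_R,kM)$, and let
$N_k$ be their rank. For infinitely many $k$, Proposition \ref{p-git} applies to
$\cX'$ with $H=k\cL$ and $H'=kM$. By \eqref{e-vol} it reads
\[
\frac{[\Gamma_k:\Lambda_k]}{N_k}\le k\theta+\frac{D_Y\cdot(M^n-L^n)}{2d}+O(k^{-1}).
\]

For a lower bound, let $W$ be the normalization of $\cX'$. The direct images of $k\cM$
on $\cX$ and of $k\cL$ on $W$ agree in all degrees away from $b_0$. For large $k$ the
higher ones vanish at $b_0$. Since $\Lambda_k\subset H^0(W_R,k\cL)$, we get
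\begin{align*}
[\Gamma_k:\Lambda_k]&\ge[\Gamma_k:H^0(W_R,k\cL)]=\chi(\cX,k\cM)-\chi(W,k\cL)\\
&=k\theta\Bigl(\frac{d\,k^n}{n!}
-\frac{K_Y\cdot L^{n-1}\cdot F}{2(n-1)!}k^{n-1}\Bigr)
-\frac{K_Y\cdot(M^n-L^n)}{2\,n!}k^n+O(k^{n-1}),
\end{align*}
by \eqref{e-rr}, the projection formula and \eqref{e-vol}. By \eqref{e-rr} on a general
fiber, the expression in large parentheses is $N_k+O(k^{n-2})$. Hence
\[
\frac{[\Gamma_k:\Lambda_k]}{N_k}\ge k\theta-\frac{K_Y\cdot(M^n-L^n)}{2d}+O(k^{-1}).
\]
Comparing the two bounds gives \eqref{e-key}.

\emph{Step 2: we show that $E=0$.} Put $x_j=E\cdot L^j\cdot M^{n-j}$ for $0\le j\le n$.
By \eqref{e-vol} and Zariski's lemma,
\[
\sum_jx_j=M^{n+1}-L^{n+1}=0,\qquad x_{j+1}-x_j=-E^2\cdot L^j\cdot M^{n-1-j}\ge0 .
\]
Over $B$, write $K_Y+D_Y=\frac1rM+A$, with $A$ exceptional for $p$ and supported on $F$.
Every component of $F$ has multiplicity at least one, and $(\cX,\cD+\cX_0)$ is log
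canonical, so $A\ge0$. The class $L^n-M^n$ has $E$ as a factor, so the added fibers do
not contribute to \eqref{e-key}. Using $A\cdot M^n=0$ and $M^{n+1}=L^{n+1}$, we obtain
\[
0\ge\Bigl(\frac1rM+A\Bigr)\cdot(L^n-M^n)=\frac{x_n}{r}+A\cdot L^n\ge\frac{x_n}{r}.
\]
A nondecreasing sequence with sum zero and nonpositive last term is zero. So all $x_j$
vanish, and $E^2\cdot(L+M)^{n-1}=0$. As $Y$ is finite over the graph, $L+M$ is
relatively ample, and Zariski's lemma gives $E\in\QQ F$. Finally $x_0=0$ gives $E=0$.

\emph{Step 3: conclusion.} Now $2M=L+M$ is relatively ample, so the birational morphism
$p$ is finite. It is an isomorphism because $\cX$ is normal. The fiber $F=\cX_0$ is
reduced by log canonicity, so $G=\theta F$ shows that $\theta$ is an integer. After
twisting $\cL$ by $\theta$ times the fiber, we have $G=0$. Then
$\Lambda_k\subset\Gamma_k$, and the right side of \eqref{e-git} is zero. Thus
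$\Lambda_k=\Gamma_k$ for some $k$ for which $k\cL$ and $k\cM$ are relatively very ample.
Both $\cX_R$ and $\cX'_R$ are then the closure of the generic fiber in
$\PP(\Lambda_k)$, so $q$ is an isomorphism. The boundaries agree because their
components dominate $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-crit}]
A finite base change of a KSBA-stable family is KSBA-stable \cite[Lemma 7.6]{KM}, and
has the same polarized special fiber. By Theorem \ref{t-main}, any weakly
asymptotically log Chow semistable limit is isomorphic to that fiber.
\end{proof}

\section{Examples}\label{s-ex}

By Theorem \ref{t-crit}, each part of Theorem \ref{t-ex} follows once we exhibit a
KSBA-stable family with the required general fiber, whose special fiber is unstable
under all sufficiently high log pluricanonical embeddings.

\subsection{Log curves}

Let $C$ be a smooth projective curve of genus $g\ge2$, and suppose that $a=\sum a_i>1$.
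Let $u$ be a local coordinate at a point $x\in C$. Over an \'etale neighborhood $B$ of
$0\in\Aff^1_t$, the equations $u=it$ for $i=1,2,\dots$ define sections of $C\times B$.
They pass through $(x,b_0)$ with distinct tangents, and after shrinking $B$ they meet
nowhere else. Let $\cX$ be the blow-up of this point, $T$ the exceptional curve, $s_i$
the strict transforms of the sections, and $\cD=\sum a_is_i$. The divisor
$\cX_0+\sum s_i$ has simple normal crossings, and $K_{\cX}+\cD$ has degree $2g-1$ on $C$
and $a-1$ on $T$. So the family is KSBA-stable.

Let $H=k(K_{\cX}+\cD)$ be Cartier, with $k$ large. Its degree on the fibers is
$d=k(2g-2+a)$. In Proposition \ref{p-git} take $Y=\cX$ and $G=T$. Then
\[
[\Gamma:\Lambda]=h^0(T,H+T)=k(a-1),\qquad H'^{\,2}-H^2=2k(a-1)-1,\qquad T\cdot\cD=a .
\]
If the special fiber were semistable, then \eqref{e-git}, divided by $a-1$, would give
\[
\frac{k}{d+1-g}\le\frac{2k+1}{2d+a}.
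\]
But $(2k+1)(d+1-g)-k(2d+a)=1-g<0$. This proves Theorem \ref{t-ex}(1).

\subsection{Surfaces}

As in \cite{WX}, we use Mumford's bound on multiplicities \cite[Section 3]{Mum}. It too
is a case of Proposition \ref{p-git}.

\begin{lem}[Mumford]\label{l-mult}
Let $X$ be reduced, connected and of pure dimension $n$. If $(X,L)$ is weakly
asymptotically Chow semistable, then $\mult_xX\le(n+1)!$ for every $x\in X$.
\end{lem}

\begin{proof}
Take $\cX=X\times\Aff^1$ and $H=kL$. Let $Y$ be the blow-up of $(x,0)$, with exceptional
divisor $-G$. The sections vanishing at $(x,0)$ have colength one in $\Lambda$ and
generate $H'$, so $[\Gamma:\Lambda]\ge-1$. Also
$H'^{\,n+1}-H^{n+1}=G^{n+1}=-\mult_xX$. So \eqref{e-git} gives
$\mult_xX\le(n+1)k^nL^n/h^0(X,kL)$ for infinitely many $k$. The right side tends to
$(n+1)!$.
\end{proof}

It remains to find stable limits with a point of multiplicity seven.

\medskip
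\noindent{\it Hypersurfaces.} We replace the singularity $x^2+y^4+z^5=0$ by a K3 tail;
for such replacements see \cite{LO,GPSZ}. Let $m\ge5$, and let $f$ be a general linear
combination of
\[
x^2w^{m-2},\quad y^4w^{m-4},\quad z^5w^{m-5},\quad x^m,\quad y^m,\quad z^m .
\]
Consider the family $f+t^{20}w^m=0$ in $\PP^3\times B$, where $B$ is a neighborhood of
$0\in\Aff^1$. By Bertini's theorem, after shrinking $B$ it is smooth over $B$ except at
the point $x=y=z=t=0$. Let $\cX$ be its strict transform under the blow-up of this point
with weights $(10,5,4,1)$, and let $S\subset\cX$ be the exceptional divisor.

Set $w=1$ and $(x,y,z,t)=(s^{10}\xi,s^5\eta,s^4\zeta,s\tau)$. After rescaling $x,y,z$, a
neighborhood of $S=(s=0)$ is the quotient of
\[
U=\bigl(\xi^2+\eta^4+\zeta^5+\tau^{20}+s(\cdots)=0\bigr)\subset
(\Aff^4\setminus\{0\})\times\Aff^1_s
\]
by $\CC^*$, acting with weights $(10,5,4,1,-1)$. Along $s=0$ the variety $U$ is smooth,
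and $(s\tau=0)$ is a reduced normal crossing divisor. The stabilizers are finite, and
trivial outside $s=\tau=0$. So $(\cX,\cX_0)$ is locally the quotient of a normal crossing
pair by a finite group acting freely in codimension one. It is therefore log canonical
\cite[Proposition 5.20]{KM}.

Let $h$ be the pullback of $\cO(1)$. Since $(10+5+4+1-1)-20=-1$, adjunction gives
$K_{\cX}=(m-4)h-S$. The divisor $5h-20S$ is generated by the multiples of $x^2$, $y^4$,
$z^5$ and $t^{20}$ of degree five in $x,y,z,w$. So $h-4S$ is relatively nef. As
$h-\epsilon S$ is relatively ample for small $\epsilon>0$, the same holds for all
$0<\epsilon<4$, and in particular for $\epsilon=1/(m-4)$. Thus $\cX\to B$ is KSBA-stable.

At a point with $s=\tau=\zeta=0$ the stabilizer is $\mu_5$. It acts on the coordinates
$(\zeta,\tau,s)$ of the slice $\eta=1$ with weights $(-1,1,-1)$. The branch $\tau=0$ of
$\cX_0$ has type $\frac15(1,1)$ and multiplicity $5$. The branch $s=0$ has type $A_4$ and
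multiplicity $2$. So $\cX_0$ has multiplicity $7>3!$ at this point, and Lemma
\ref{l-mult} proves Theorem \ref{t-ex}(2).

\medskip
\noindent{\it Surfaces with $K^2=2$ and $p_g=0$.} Here we keep the example of \cite{WX}.
Lee and Park \cite[Sections 3--5]{LP} construct a projective surface $X$ with five cyclic
quotient singularities, one of which is resolved by the chain $(7,2,2,2)$. They show that
$X$ has a $\QQ$-Gorenstein smoothing $\cX$ whose general fiber has $K^2=2$ and $p_g=0$.
The class $K_X$ is ample; see \cite[Section 2]{RS}. Since stable surfaces have algebraic
moduli \cite{KSB}, the smoothing can be taken over an algebraic curve. The pair $(\cX,X)$
is log canonical by inversion of adjunction \cite[Theorem 5.50]{KM}, so the family is
KSBA-stable after shrinking the base. The fundamental cycle $Z$ of the above chain is
reduced, so that point has multiplicity $-Z^2=13-6=7$ \cite[Corollary 6]{Ar}. Lemma
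\ref{l-mult} proves Theorem \ref{t-ex}(3).

\subsection{The two constants}\label{ss-const}

We end by justifying the two changes announced in the introduction. Nothing above
depends on this subsection.

\medskip
\noindent{\it The total weight.} Let $(X,D)$ be a weighted pointed stable curve of genus
$g\ge2$ and total weight $a\le1$. For a proper subcurve $C$, put $w_C=\deg\omega_X|_C$,
let $a_C$ be the weight carried by $C$, and let $\ell_C\ge1$ be the number of nodes
joining $C$ to its complement. By \cite[Theorem 1.5 and Proposition 1.6]{LW}, the high log
pluricanonical embeddings of $(X,D)$ are semistable provided that
\[
|a\,w_C-(2g-2)a_C|\le(2g-2+a)\,\ell_C\qquad\text{for all }C .
\]
On each component, $\omega_X$ has degree greater than $-a\ge-1$, so $\omega_X$ is nef.
Hence both $a\,w_C$ and $(2g-2)a_C$ lie in $[0,2g-2]$, and the condition holds. Stable
limits exist after base change \cite{Has}, so the conclusion of Theorem \ref{t-ex}(1)
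fails for every family with $a\le1$.

\medskip
\noindent{\it The linearization.} Semistability of $(X,D)$ with the weight
$\frac{n+1}{2n}$ is semistability of $(X,\frac1nD)$ in our sense. With that convention
Theorem \ref{t-main} fails for $n=2$, even if all fibers are assumed semistable.

To see this, let $\Delta\subset\PP^2$ be the coordinate triangle. We claim that
$(\PP^2,\Delta;\cO(k))$ is semistable in our sense for every $k\ge1$. An optimal
destabilizing flag would be torus invariant \cite{Ke}, so it suffices to test subgroups
that are diagonal in the monomial basis. The Chow polytope of a toric variety is its
secondary polytope \cite[Chapter 8]{GKZ}. So the standard unimodular triangulation gives a
point of the weight polytope of $\Phi_{\PP^2}^2\Phi_\Delta^3$ whose entries are $8$ at the
three corners and $12$ at all other lattice points. The trivial triangulation gives a point
with equal positive entries at the corners and zeros elsewhere. A convex combination of
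the two has all entries equal, which proves the claim.

Now let a general triangle $\Delta_b$ tend to $\Delta$. Since Hilbert--Mumford weights add,
$(\PP^2,\frac12(\Delta+\Delta_b);\cO(k))$ is semistable for all $k$ and all $b$, including
$b_0$. The pairs $(\PP^2,\Delta+\Delta_b)$ with $b\ne b_0$ are KSBA-stable, and they have a
KSBA-stable limit after base change \cite{HX}. That limit cannot be $(\PP^2,2\Delta)$,
which is not log canonical.

\end{document}
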